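\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Switching waves at large detuning]{The Lugiato-Lefever equation at large detuning: sonic switching waves and the loss of the Maxwell point}
\author{Claude}
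\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fronts between the two stable constant states of the Lugiato-Lefever equation
$$
\i\partial_t a=-(\i-\zeta)a-da_{xx}-(1+\i\kappa)|a|^2a+\i f
$$
on the real line, with normal dispersion $d<0$ and two photon absorption $\kappa\ge0$. Dark frequency combs are usually explained by the Maxwell point, a value of the forcing $f$ at which such a front is at rest. We prove that this picture breaks down for large detuning $\zeta$, where bistability holds essentially for $\sqrt\zeta(1+\kappa\zeta)<f<\zeta$. Away from the two ends of this range no stationary front exists. In every travelling front the lower state invades the upper one, asymptotically at least with the speed of sound $\sqrt{2|d|\zeta}$. For the same parameters we construct fronts that attain this speed, and we determine the first correction to their speed. The proofs combine averaging along the unstable manifold of the lower state with a shooting argument through a sonic point.
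\end{abstract}

\maketitle

\section{Introduction}

The optical field in a continuously pumped Kerr resonator is modelled by the Lugiato-Lefever equation \cite{LL}
\begin{equation}\label{LLE}
\i\partial_t a=-(\i-\zeta)a-da_{xx}-(1+\i\kappa)|a|^2a+\i f .
\end{equation}
Here $\zeta$ is the detuning, $f>0$ the forcing and $\kappa\ge0$ the coefficient of two photon absorption. We consider normal dispersion $d<0$ and $x\in\R$. Let $a_-$ and $a_+$ be the constant solutions of smallest and of largest modulus. For $\kappa=0$ and large $\zeta$ they are distinct and both linearly stable in the \emph{bistable range} $(1+o(1))\sqrt\zeta<f<\sqrt{1+(\zeta-1)^2}$, cf.~\cite{PKGG}. A travelling wave $a(x,t)=A(x-vt)$ solves
\begin{equation}\label{TW}
|d|A''+\i vA'+(\zeta-\i)A-(1+\i\kappa)|A|^2A+\i f=0\quad\text{on }\R .
\end{equation}
It is called a \emph{switching wave} if $A(-\infty)=a_-$ and $A(+\infty)=a_+\neq a_-$. With this orientation, $v>0$ means that the lower state invades the upper one.

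\medskip

Switching waves are the building blocks of frequency combs at normal dispersion, and their speed has been measured in fibre resonators \cite{Coen,Garbin}. According to the accepted picture, the speed changes sign at a \emph{Maxwell point} $f=f_M(\zeta)$ inside the bistable range. Near this point two opposite fronts lock and form dark pulses of arbitrary width. This was established numerically for moderate detuning by Parra-Rivas, Knobloch, Gomila and Gelens \cite{PKGG}. Wang et al.\ \cite{Wang} gave a formal expansion of $f_M$ near the onset $\zeta=\sqrt3$ of bistability. They also derived the approximation $f_M\approx4\zeta/\pi^2$ for intermediate detuning, which matches their computations for $10<\zeta<50$.

\medskip

Let us recall what has been proved for \eqref{LLE}. Solutions close to the constant ones were found by spatial dynamics \cite{Godey,DH}, and periodic solutions by global bifurcation theory \cite{MR,GMR}. Large detuning is the limit in which \eqref{LLE} becomes a weakly damped and weakly driven nonlinear Schr\"odinger equation. For $d>0$ this limit yields bright solitons and soliton combs \cite{GMR,Bengel,BdR1}. G\"artner, Mandel and Reichel \cite{GMR} asked whether heteroclinic solutions exist for $d<0$ and large detuning. They showed that their continuation method, which uses $f\sim\zeta^{3/2}$, is obstructed by essential spectrum. Recently Bengel and de Rijk \cite{BdR2} constructed dark pulses from black solitons under periodic forcing; these pulses do not involve the lower state. We know of no earlier rigorous result on the existence or the speed of switching waves at large detuning.

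\medskip

Our results show that in the bistable range the question of \cite{GMR} has a negative answer for stationary fronts and a positive answer for travelling ones. The relevant velocity is
$$
v_s:=\sqrt{2|d|\zeta},
$$
the speed of sound of the defocusing Schr\"odinger equation on the background $|a|^2=\zeta$.

\begin{thm}\label{thm:no}
For every $\eta\in(0,1)$ there are $\zeta_0,\kappa_0,r_0>0$ such that the following holds for $d<0$, $\zeta\ge\zeta_0$ and $0<f\le(1-\eta)\zeta$.
\begin{itemize}
\item[(i)] For every $\kappa\ge0$, every switching wave has speed $v>(1-\eta)v_s$. In particular, there is no stationary switching wave.
\item[(ii)] If $0\le\kappa\le\kappa_0$ and $v\le(1-\eta)v_s$, then the only bounded solution of \eqref{TW} with $A(-\infty)=a_-$ is $A\equiv a_-$.
\item[(iii)] If $0\le\kappa\le\kappa_0$ and $|v|\le(1-\eta)v_s$, then every bounded solution $A\not\equiv a_-$ of \eqref{TW} satisfies
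$$
|A-a_-|^2+\frac{|d|}{\zeta}|A'|^2\ge r_0^2\,\zeta\quad\text{on }\R .
$$
\end{itemize}
\end{thm}

The second theorem shows that switching waves exist and that the bound in (i) is sharp.

\begin{thm}\label{thm:ex}
For every $\eta\in(0,1)$ there is $\zeta_0>0$ such that \eqref{LLE} has a switching wave whenever $d<0$, $\zeta\ge\zeta_0$, $\kappa\ge0$ and
$$
(1+\eta)\sqrt\zeta\,(1+\kappa\zeta)\le f\le\zeta .
$$
With $\sigma:=\sqrt\zeta(1+\kappa\zeta)/f$, the speed of this wave is
\begin{equation}\label{speed}
v=v_s\Big(1-(3+o(1))\frac{f^{1/3}}{\zeta^{1/2}}\big(\sqrt{1-\sigma^2}-\sigma\arccos\sigma\big)^{1/3}\Big)
\end{equation}
as $\zeta\to\infty$, uniformly in $d$, $f$ and $\kappa$.
\end{thm}

\begin{remark}
\begin{itemize}
\item[(i)] Both theorems include the classical equation $\kappa=0$. Where both apply, the least speed of a switching wave is $(1+o(1))v_s$. To leading order it depends neither on the pump nor on the absorption.
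\item[(ii)] Part (iii) of Theorem~\ref{thm:no} applies to stationary periodic solutions of any period. It rules out dark pulses with a flat bottom at $a_-$, as well as bright pulses on the background $a_-$. Dark pulses that stay away from $a_-$ in phase space are not excluded.
\item[(iii)] No law $f_M\sim K\zeta$ with $K<1$ can hold as $\zeta\to\infty$. This does not contradict the computations quoted above, because $\zeta_0$ is not explicit and is probably large. As a heuristic indication, the right-hand side of \eqref{speed} with $\kappa=0$ and without the $o(1)$ has a zero $f\le\zeta$ up to $\zeta$ of several hundred.
\item[(iv)] We make no claim about stability or uniqueness of the fronts. Nor do we exclude stationary fronts for $f\ge(1-o(1))\zeta$, that is, at or beyond the instability threshold of $a_-$.
\end{itemize}
\end{remark}

The mechanism is as follows. A profile that leaves $a_-$ is a plane wave whose amplitude grows slowly with $x$. If $v$ is subsonic, this plane wave acquires too much energy before the pump becomes resonant with it, and the profile cannot remain bounded. If $v$ is just below $v_s$, the family of plane waves has a fold close to $a_+$, at which it changes from elliptic to hyperbolic. The switching wave passes through this sonic point, in analogy with a Chapman-Jouguet detonation. The main difficulties are that the pump may be as large as the square root of the damping, and that the profile may come close to the fold many times before crossing it.

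\medskip

Several ingredients have predecessors. Switching waves were interpreted as shock waves in \cite{MCT}. Formal Whitham averaging for stationary flows of a weakly damped Schr\"odinger equation appears in \cite{LPK}. Our description of the integrable limit follows \cite{GH}, and folds of slow manifolds in Hamiltonian systems are studied in \cite{LY}. We also use the classical technique of adiabatic invariants \cite{AKN}, Fenichel's theory \cite{Fenichel,Jones}, and two-parameter shooting in the spirit of \cite{MS}.

\section{Proof of Theorem~\ref{thm:no}}

The first two subsections are also used in the proof of Theorem~\ref{thm:ex}. Unless stated otherwise, constants $C$ and those implied by $O$, $\lesssim$, $\asymp$ depend at most on $\eta$.

\subsection{Rescaling}\label{sec:resc}
Put $A(x)=\sqrt\zeta\,u(\sqrt{\zeta/|d|}\,x)$, $\eps=1/\zeta$, $h=f\zeta^{-3/2}$ and $c=v/\sqrt{|d|\zeta}$. Then
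$$
u''+\i cu'+(1-\i\eps)u-(1+\i\kappa)|u|^2u+\i h=0 .
$$
The speed of sound becomes $c=\sqrt2$, and $f\le\zeta$ means $h^2\le\eps$. Constant solutions satisfy
\begin{equation}\label{const}
u=\frac{h}{\eps+\kappa R+\i(1-R)},\qquad R\big((1-R)^2+(\eps+\kappa R)^2\big)=h^2,\qquad R=|u|^2 .
\end{equation}
The cubic is increasing on $[0,\frac13]$. For small $h$ there is therefore exactly one solution $u_-$ with $R\le\frac13$. Any other solution has $R=1+O(h)$ and forces $\kappa=O(h)$. Hence part (i) of Theorem~\ref{thm:no} follows from part (ii). If $\eps+\kappa<h$, there are exactly two further solutions, one with $R<1$ and one with $R>1$. The latter corresponds to $a_+$, and it is the only constant solution with $\Im u>0$.

From now on $\eps$ and $\kappa$ are small. Write $u_-=-\i b\,\e^{\i\omega}$, where $b=h(1+o(1))$ and $\omega=o(1)$, and put $u=\e^{\i\omega}(w-\i b)$ and $\rho=|w|^2$. Then
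\begin{equation}\label{w}
w''+\i cw'+(1-\i\eps)w=(1+\i\kappa)g(w),
\end{equation}
where
$$
g(w)=|w-\i b|^2(w-\i b)+\i b^3=\rho w+\i b(w^2-2\rho)+b^2(2w-\bar w).
$$
This is the gradient of $G=\frac14\rho^2-b\rho\Im w+b^2(\frac12\rho+(\Im w)^2)$. The monotonicity inequality for $u\mapsto|u|^2u$ gives $\Re(\bar wg)\ge\rho^2/4$. We set
\begin{gather*}
\Omega=1+\frac{c^2}4,\qquad z=(z_1,z_2)=\Big(w,\frac{w'+\i cw/2}{\sqrt\Omega}\Big),\\
j=\Im(\bar ww'),\qquad J=j+\frac c2\rho,\qquad H=\frac12|w'|^2+\frac12\rho-G .
\end{gather*}
Then $2H+cJ=\Omega|z|^2-2G$, and solutions of \eqref{w} satisfy
\begin{align}
H'&=\eps j+\kappa\Im(\bar gw'),\label{H}\\
J'&=\eps\rho-b\rho\Re w+b^2\Im(w^2)+\kappa\Re(\bar wg),\label{J}\\
\tfrac12\rho''&=\Omega(|z_2|^2-\rho)+\Re\big((1+\i\kappa)\bar wg\big).\label{rho}
\end{align}
We regard the vector field of \eqref{w} on $\C^2$ as a derivation and split it as
$$
X=X_0+bX_1+b^2X_2+\eps X_3+\kappa X_4+X_5 .
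$$
Here $X_0$ belongs to $\eps=\kappa=b=0$, and $X_1,\dots,X_5$ belong to the contributions $\i(w^2-2\rho)$, $2w-\bar w$, $\i w$, $\i\rho w$ and $\i\kappa(g-\rho w)$ to $w''$.

\subsection{The integrable limit}
The flow $\phi_x$ of $X_0$ commutes with the rotations $z\mapsto\e^{\i\varphi}z$. It conserves $J$, $H_0:=H|_{b=0}$ and $\Lambda:=H_0+cJ/2$. With $\rho_*=2\Omega/3$ and $y^2=\rho_*^2-4\Lambda/3$ we have
\begin{equation}\label{planar}
\rho''=3\big((\rho-\rho_*)^2-y^2\big),\qquad \rho'^2=\Pi(\rho):=2\rho^3-4\Omega\rho^2+8\Lambda\rho-4J^2 .
\end{equation}
For $y>0$ the first equation has a centre at $R:=\rho_*-y$, surrounded by a loop homoclinic to $\rho_*+y$. Let $\cD$ be the open set of all $z$ for which $y>0$ and $(\rho,\rho')$ lies inside the loop. It contains $z=0$. The period $T$ of $\rho$ and the area
$$
\cA=\oint\rho'\,d\rho
$$
are analytic functions of $(\Lambda,J)$ on $\cD$. This includes the centre, where $T=2\pi/q$ with $q=\sqrt{6y}$.

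Since $(\rho,\rho',\Lambda,J)$ determines $z$ up to a rotation, we have $\phi_{T(z)}(z)=\lambda(z)z$ with $|\lambda|=1$. The function $\lambda$ is analytic also at $z=0$. Indeed, the analytic functions $f_k=\lambda z_k$ satisfy $z_2f_1=z_1f_2$, so $z_1$ divides $f_1$ as a power series in $z,\bar z$. Linearization gives $\lambda(0)=-\exp(-\i\pi c/(2\sqrt\Omega))$. For $J>0$ we have
$$
\lambda=\e^{\i\Delta},\qquad\Delta=\int_0^T\Big(\frac J\rho-\frac c2\Big)dx .
$$
The orbits in $\cD$ with $\cA=0$ and $J\ge0$ will be called \emph{plane waves}. They are $w=\sqrt R\,\e^{\i(kx+\varphi)}$ with $0\le R<\rho_*$ and $k=\sqrt{\Omega-R}-c/2$. For them $\Delta=2\pi k/q$ and
\begin{equation}\label{pw}
\begin{gathered}
1-R=k(k+c),\qquad q^2=6k^2+6ck+c^2-2,\\
J=R\sqrt{\Omega-R},\qquad H_0=\tfrac14+\tfrac14k^2\big(2R-(k+c)^2\big).
\end{gathered}
\end{equation}
Along this family $dJ/dR>0$ and $dH_0/dJ=k$.

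A function $\Phi$ has \emph{weight} $m$ if $\Phi(\e^{\i\varphi}z)=\e^{\i m\varphi}\Phi(z)$. If $m=0$, we write $\av\Phi$ for its mean over one period. The operator $X_1$ shifts weights by $\pm1$, the operator $X_2$ shifts them by $0,\pm2$, and $X_0,X_3,X_4$ preserve them. The involution $S(z)=(-\bar z_1,\bar z_2)$ reverses $X_0,X_1,X_2$. So these three operators interchange $S$-even and $S$-odd functions.

\begin{lem}\label{lem:hom}
Let $\Phi$ be smooth and of weight $m$ on an open invariant subset of $\cD$.
\begin{itemize}
\item[(a)] Where $\lambda^m\neq1$, the unique solution of weight $m$ of $X_0\Psi=\Phi$ is
$\Psi=(\lambda^m-1)^{-1}\int_0^T\Phi\circ\phi_x\,dx$.
\item[(b)] If $m=0$, then $\Psi=T^{-1}\int_0^Tx\,(\Phi-\av\Phi)\circ\phi_x\,dx$ solves $X_0\Psi=\Phi-\av\Phi$. If in addition $\Phi$ is $S$-odd, then $\av\Phi=0$.
\item[(c)] We have $\av{X_3\cA}=0$ and $\av{X_4\cA}=-4TJ\big(\av{\rho^2}-\av\rho^2\big)$.
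\end{itemize}
\end{lem}

\begin{proof}
The formulas in (a) and (b) are verified by differentiating along the flow. A solution of $X_0\Psi=0$ of weight $m$ satisfies $\Psi=\lambda^m\Psi$, which gives uniqueness. A function of weight $0$ depends only on $(\rho,\rho',\Lambda,J)$, and $S$ changes only the sign of $\rho'$. This proves the last claim in (b). By \eqref{planar} we have $\partial_\Lambda\cA=4T\av\rho$ and $\partial_J\cA=-4TJ$. Together with $X_3(\Lambda,J)=(J,\rho)$ and $X_4(\Lambda,J)=(\rho J,\rho^2)$ this gives (c).
\end{proof}

By (c), damping does not increase $\cA$ on average as long as $J\ge0$. This is why solutions follow the plane waves.

\subsection{Leaving the lower state}
Under the assumptions of Theorem~\ref{thm:no} we have $b^2\le(1-\eta)\eps$ for large $\zeta$. The term of order $b$ in \eqref{J} may be much larger than the damping, so we remove it. On $\cD\cap\{\lambda\ne1\}$ let $F$ be the solution of weight one of $X_0F=\rho w$, and put $\tilde J=J+b\Re F$. Then
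\begin{equation}\label{Jt}
\tilde J'=\eps\rho+b^2\Im(w^2)+\kappa\Re(\bar wg)+b\Re\big((X-X_0)F\big).
\end{equation}

\begin{lem}\label{lem:cone}
There are $r_1,\gamma>0$ with the following property. For all $c\in\R$, all small $\eps,\kappa$ and $b^2\le(1-\eta)\eps$ there are functions $L,N$ on $\{|z|\le r_1\}$ with
$$
|L-J|\le C(b+\eps+\kappa)\sqrt\Omega\,|z|^2,\qquad\tfrac12|z|^2\le N\le2|z|^2 ,
$$
such that along solutions in this ball
$$
L'\ge\gamma(\eps+\kappa|z|^2)|z|^2,\qquad(L-\gamma\sqrt\Omega\,N)'\ge0 .
$$
The function $L$ changes sign under the reflection $(x,c)\mapsto(-x,-c)$.
\end{lem}

\begin{proof}
We first estimate $F$ uniformly in $c$. If the superscript $0$ refers to $c=0$, then
$$
\phi_x(z)=\e^{-\i cx/2}\sqrt\Omega\,\phi^0_{\sqrt\Omega x}(z/\sqrt\Omega),\quad
T=\frac{T^0(z/\sqrt\Omega)}{\sqrt\Omega},\quad
\lambda=\e^{-\i cT/2}\lambda^0(z/\sqrt\Omega).
$$
Since $T^0$ and $\lambda^0$ are even, $\lambda=\lambda(0)+O(|z|^2/\Omega)$ and $\nabla\lambda=O(|z|/\Omega)$. Moreover $|\lambda(0)-1|=2\cos(\pi c/(4\sqrt\Omega))\ge1/\Omega$. Hence Lemma~\ref{lem:hom}(a) gives
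$$
|F|\le C\sqrt\Omega\,|z|^3,\qquad|\nabla F|\le C\sqrt\Omega\,|z|^2
$$
on a ball that does not depend on $c$.

Put $M=(\eps+\kappa|z|^2)|z|^2$. We have $|X-X_0|\le C\Omega^{-1/2}(\eps|z|+b|z|^2+\kappa|z|^3)$. Thus \eqref{H} and \eqref{Jt} yield
$$
\tilde J'\ge\eta\eps\rho+\tfrac14\kappa\rho^2-C|z|M,\qquad|\tilde J'|\le CM,\qquad|H'|\le C\sqrt\Omega\,M .
$$
The function $N=(2H+c\tilde J)/\Omega$ satisfies $N=|z|^2(1+O(|z|+b))$ and $|N'|\le CM/\sqrt\Omega$. By \eqref{rho}, the function $Q=\rho'/(2\Omega)$ satisfies $|Q|\le|z|^2$ and $Q'\ge|z|^2-3\rho$ in a small ball. In particular $NQ'\ge\frac14|z|^4-36\rho^2$. We define
$$
L=\tilde J+\frac\eta{200}(\eps+\kappa N)Q
$$
and obtain $L'\ge(\eta/800-C|z|)M$. Both differential inequalities follow for small $r_1$ and $\gamma$. The reflection preserves $H$ and changes the signs of $c$, $J$, $Q$ and, by uniqueness, of $F$. So it changes the sign of $L$.
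\end{proof}

\subsection{Energy barriers}
In the rest of this section $w_n$ denotes a bounded solution of \eqref{w} on $\R$, with parameters
\begin{equation}\label{seq}
\eps_n\to0,\qquad\kappa_n\to0,\qquad b_n^2\le(1-\eta)\eps_n,\qquad c_n\to c\in[-\infty,\sqrt2).
\end{equation}
We write $z^n$ for the corresponding curve in $\C^2$. Put $c_+=\max\{c,0\}$ and
$$
H^\sharp=\tfrac14\ \text{ if }c\ge0,\qquad H^\sharp=\tfrac14\Omega^2\ \text{ if }-\tfrac23\le c<0,\qquad H^\sharp=\tfrac9{20}\ \text{ if }c<-\tfrac23 .
$$

\begin{lem}\label{lem:bar}
If $z^n(x_n)$ is bounded and $J(z^n(x_n))\ge c_+/2$, then $\limsup H(z^n(x_n))\le H^\sharp$.
\end{lem}

\begin{proof}
We drop the index $n$ where possible. By \eqref{rho} we have $\frac12\rho''\ge\rho^2-\Omega\rho-Cb(\rho+\rho^2)$. Since $\rho$ is bounded, the maximum principle gives $\rho\le2\Omega$.

\emph{Case $c<-\frac23$.} Let $K=H+|c_n|^{-1}\Re\big((\eps\bar w+\kappa\bar g)w'\big)$. From \eqref{w} and \eqref{H} we get
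\begin{align*}
|c_n|K'={}&\eps\big(|w'|^2-\rho+\Re((1+\i\kappa)\bar wg)\big)\\
&+\kappa\big(\nabla^2G[w',w']-\Re((1-\i\eps)\bar gw)+|g|^2\big).
\end{align*}
Here $\nabla^2G[w',w']\ge|w-\i b|^2|w'|^2$, and $\kappa(b|w|+b^2)\le C\sqrt\kappa\,(\eps+\kappa\rho)$. With $W=|w'|^2+\rho+\rho^2$ it follows that
$$
|c_n|K'\ge(\eps+\kappa\rho)\big(|w'|^2-\rho+\rho^2-o(1)W\big).
$$
Since $|w|\le C|c_n|$, we also have $K=H_0+o(1)W$. Now
$$
|w'|^2-\rho+\rho^2-H_0=\tfrac12|w'|^2+\tfrac54\big(\rho-\tfrac35\big)^2-\tfrac9{20},
$$
and the two squares absorb the error terms up to $o(1)$. Therefore $|c_n|K'\ge(\eps+\kappa\rho)(K-\frac9{20}-o(1))$. As $K$ is bounded on $\R$, this forces $K\le\frac9{20}+o(1)$. At $x_n$ we have $W\le2H+C$, and the claim follows.

\emph{Case $c\ge-\frac23$.} Now $z^n$ is uniformly bounded on $\R$. So every accumulation point of points on these curves lies on a bounded entire orbit of $X_0$. Consider such an orbit with $H_0>H^\sharp$ and $J\ge c_+/2$. We claim that
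\begin{equation}\label{pos}
J>c_+/2\quad\text{and}\quad j>0 .
\end{equation}
Write $\Pi(\rho)=8\rho(H_0-U(\rho))$ with $U(\rho)=(J-c\rho/2)^2/(2\rho)+\rho/2-\rho^2/4$. A bounded solution of \eqref{planar} requires $y^2\ge0$ and $\Pi(\rho_*+y)\le0$. Hence $H_0\le\sup_{\rho\ge\rho_*}U$.

If $c<0$ and $J=0$, then $U\le\Omega^2/4$, which is a contradiction. So $J>0$ and $j\ge J>0$. If $c\ge0$ and $J=c/2$, then
$$
U=\frac14+(1-\rho)^2\Big(\frac{c^2}{8\rho}-\frac14\Big)\le\frac14\quad\text{for }\rho\ge\rho_*\ge\frac{c^2}2 ,
$$
again a contradiction. So $J>c/2$. At $\hat\rho=\sup\rho$ we have $\Pi=0\ge\Pi'$, which means $J^2\le\hat\rho^2(\Omega-\hat\rho)$. The right-hand side is at most $c^2/4$ for $\hat\rho\ge1$. Thus $\hat\rho<1$ and $j=J-c\rho/2>0$. This proves \eqref{pos}.

Fix $H_1>H^\sharp$. By \eqref{pos}, \eqref{H} and compactness, the following holds for large $n$. At every point of $z^n$ with $H\ge H_1$ and $J\ge c_+/2$ we have $J>c_+/2$, and $H'/(\eps+\kappa)$ is bounded below by a positive constant. So $z^n$ cannot leave this region in forward direction, and $H$ would be unbounded if $z^n$ ever entered it.
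\end{proof}

\subsection{Proof of (ii) and (iii) -- averaging}
Suppose that (ii) or (iii) fails for all choices of $\zeta_0,\kappa_0,r_0$. Then there are bounded solutions as in \eqref{seq} and points $x_n$ with
$$
0\ne z^n(x_n)\to0,\qquad L(z^n(x_n))\ge0 .
$$
For (ii) we take $x_n$ very negative and use that $L$ increases from its limit $0$ at $-\infty$. For (iii) we apply the reflection if necessary.

By Lemma~\ref{lem:cone} the solution leaves the ball $|z|<r_1$ after $x_n$. Otherwise $L$, and hence $|z|$, would eventually be bounded below by a positive number, and $L$ would be unbounded. We translate the first exit point to $x=0$. The lemma also gives
\begin{equation}\label{cone}
\frac J{\sqrt\Omega}\ge\frac\gamma4|z|^2-o(1)\ \text{ on }[x_n,0],\qquad\int_{x_n}^0(\eps+\kappa|z|^2)|z|^2\,dx\le C\sqrt\Omega .
\end{equation}
If $c=-\infty$, then $j\ge J\to\infty$ at $x=0$ while $|w|\le r_1$. Thus $H\to\infty$ there, contrary to Lemma~\ref{lem:bar}. So $c$ is finite.

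\medskip
\emph{Step 1: the first resonance lies above the barrier.} For plane waves \eqref{pw} gives $q^2-k^2=(5k+c)(k+c)-2$. The larger root of this expression is
$$
k_1=\tfrac15\big(-3c+\sqrt{4c^2+10}\big)>\max\{0,-c\}.
$$
At $R=0$ we have $q>k>\max\{0,-c\}$, hence $k>k_1$. As $R$ increases, $k$ decreases, and $0<k<q$ holds until $k=k_1$. At $k=k_1$ we have $2R=(k_1+c)(3k_1+c)$, and therefore
$$
H_0=\frac14+\frac{k_1^3}{5k_1+c},\qquad J=\frac c2+\frac32k_1^2(k_1+c).
$$
So $H_0>\frac14$. For $c<0$ we have $k_1^2>\frac25$ and $H_0>\frac14+\frac15k_1^2>\frac{33}{100}$, which exceeds $\Omega^2/4\le\frac{25}{81}$ if $c\ge-\frac23$. For $c<-\frac23$ we have $k_1>1$ and $H_0>\frac9{20}$. Hence we can choose $R_1$ such that the plane wave with $R=R_1$ satisfies
\begin{equation}\label{target}
H_0>H^\sharp,\qquad J>c_+/2,
\end{equation}
and such that $0<\Delta<2\pi$ on the set $\Gamma$ of plane waves with $0\le R\le R_1$. Let $\mathcal U\subset\cD\cap\{\lambda\ne1\}$ be a compact neighbourhood of $\Gamma$.

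Lemma~\ref{lem:cone} remains true if $r_1$ is decreased. We may thus assume that the ball $|z|\le r_1$ lies in the interior of $\mathcal U$ and that
\begin{equation}\label{nonres}
\lambda^2\ne1\quad\text{if }|z|\le r_1\text{ and }J>0 .
\end{equation}
For $c\ne0$ this follows from $\lambda(0)^2\ne1$. For $c=0$ let $0<\rho_1\le\rho_2<\rho_3$ be the roots of $\Pi$. Then $2J^2=\rho_1\rho_2\rho_3$ and
$$
\Delta=\int_{\rho_1}^{\rho_2}\frac{\sqrt{\rho_1\rho_2}}{\rho\sqrt{(\rho-\rho_1)(\rho_2-\rho)}}\sqrt{\frac{\rho_3}{\rho_3-\rho}}\;d\rho ,
$$
understood as a limit if $\rho_1=\rho_2$. Without the last square root the integral equals $\pi$. So $\pi<\Delta<2\pi$ for small $z$.

\medskip
\emph{Step 2: the limit curve.} We follow $z^n$ from $x_n$ until it leaves $\mathcal U$ and use the variable $\tau=(\eps_n+\kappa_n)x$. Along a subsequence, $(\eps_n,\kappa_n,b_n^2)/(\eps_n+\kappa_n)\to(\omega_1,\omega_2,\omega_3)$ with $\omega_1+\omega_2=1$. By \eqref{H} and \eqref{Jt},
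\begin{equation}\label{slow}
\frac{dH}{d\tau}=(\omega_1+\omega_2\rho)j+o(1),\qquad
\frac{d\tilde J}{d\tau}=(\omega_1+\omega_2\rho)\rho+\omega_3\Phi+o(1),
\end{equation}
where $\Phi=\Im(w^2)+X_1\Re F$. Hence a subsequence of $(H_0,J)(z^n)$ converges locally uniformly to a Lipschitz curve $p$ on an interval $(\tau_-,\tau_+)\ni0$. Here $\tau_\mp$ are the limits, possibly infinite, of the initial and the exit times. We regard $\cA$, $\lambda$ and $\Delta$ as functions of $p$.

The function $\Phi$ is $S$-odd and has components of weights $0,\pm2$. By Lemma~\ref{lem:hom}(b) the component of weight $0$ has mean zero. The other two have long time average zero on orbits with $\lambda^2\ne1$, and also on the plane waves in $\Gamma$. Suppose that $p(\tau)$ is of one of these two types. Then $p$ is differentiable at $\tau$, and
\begin{equation}\label{avg}
\frac{dp}{d\tau}=\big(\av{(\omega_1+\omega_2\rho)j},\av{(\omega_1+\omega_2\rho)\rho}\big).
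\end{equation}
To see this, choose a window length so large that the averages of the right-hand sides of \eqref{slow} along the $X_0$-orbits over $p(\tau)$ are close to \eqref{avg}. By continuous dependence the same is true along $z^n$, for large $n$ and all windows of this length that lie close to $\tau$. Summing over the windows proves \eqref{avg}. If in addition $J\ge0$, Lemma~\ref{lem:hom}(c) gives $d\cA/d\tau\le0$.

\medskip
\emph{Step 3: the limit curve follows the plane waves.} By \eqref{cone} and \eqref{nonres}, Step 2 applies at every $\tau\le0$. So $\cA$ is nonincreasing on $(\tau_-,0]$. Moreover $p\to0$ along a sequence $\tau\to\tau_-$. This follows from $z^n(x_n)\to0$ if $\tau_-$ is finite, and from the integral bound in \eqref{cone} otherwise. Hence $\cA=0$ on $(\tau_-,0]$, and $p(0)$ is a plane wave in $\Gamma$ with $J>0$.

Let $p(\tau_1)$ be any plane wave in $\Gamma$ with $J>0$. The vector \eqref{avg} equals $(\omega_1+\omega_2R)R\,(k,1)$ there, so it is nonzero and tangent to the curve of plane waves. If $\lambda^2=1$ at $\tau_1$, then $q=2k$. The polynomial $q^2-4k^2=2k^2+6ck+c^2-2$ has simple roots, so in this case $d\Delta/d\tau\neq0$ at $\tau_1$. In either case $\lambda^2\ne1$ in a punctured neighbourhood of $\tau_1$. By Step 2, $\cA$ remains zero to the right of $\tau_1$.

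Thus $p$ moves along the plane waves with $dJ/d\tau=(\omega_1+\omega_2R)R$. Since $\Gamma$ lies in the interior of $\mathcal U$, it reaches $R=R_1$ before $\tau_+$. By \eqref{target} this contradicts Lemma~\ref{lem:bar}, and Theorem~\ref{thm:no} is proved. \qed

\section{Proof of Theorem~\ref{thm:ex}}

Since $b/h\to1$, we may redefine $\sigma=(\eps+\kappa)/b$ without affecting \eqref{speed}. For large $\zeta$ the assumptions give $b^2\le2\eps$ and $0<\sigma\le1-\eta/3$. Put
$$
\theta_*=\arccos\sigma,\qquad\delta_*=(\sin\theta_*-\sigma\theta_*)^{1/3}\le1 .
$$
Both numbers are bounded below in terms of $\eta$. We parametrize the speed by $\delta$ through
\begin{equation}\label{kstar}
k_*:=\sqrt{\Omega/3}-c/2=\sqrt2\,b^{1/3}\delta,\qquad|\delta-\delta_*|\le\nu^2 ,
\end{equation}
where $\nu>0$ is small and fixed. Then $c=\sqrt2\,(1-3\delta b^{1/3}+O(b^{2/3}))$. It suffices to find a switching wave in the range \eqref{kstar} for each small $\nu$ and all sufficiently small $b$. Below, constants do not depend on $\nu$ unless we say so. The symbol $o(1)$ refers to $b\to0$ with $\nu$ fixed, and is uniform in all other parameters and in the orbits considered.

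\subsection{The unstable manifold of the lower state}
The linearization of $X_0$ at $0$ has the simple eigenvalues $\pm\i(\sqrt\Omega-c/2)$ and $\pm\i(\sqrt\Omega+c/2)$. For $\eps=\kappa=0$ and small $b$ they remain imaginary by reversibility. Hence for $X$ the two pairs have real parts $\pm\eps/(2\sqrt\Omega)+O(\eps^2+\eps b^2+\kappa b^2)$, respectively. So $0$ has a two-dimensional unstable manifold $W^u$. Its tangent plane is $O(\eps)$-close to the plane $z_2=\i z_1$ of the linear plane waves.

\begin{lem}\label{lem:tube}
Let $\alpha>0$ be small and fixed. For small $b$, every orbit in $W^u\setminus\{0\}$ reaches $y=b^\alpha$. Up to that point it stays in $\cD$ and satisfies $J>0$, $H'>0$ and $\cA\le b^{0.98}$.
\end{lem}

\begin{proof}
For a small constant $a_0$ consider the tube
$$
\cT=\{z\in\cD:\ J\ge0,\ y\ge b^\alpha,\ \cA\le a_0R^2y^{5/2}\}.
$$
The substitution $\rho-\rho_*=y\,Y(\sqrt y\,x)$ removes $y$ from the first equation in \eqref{planar}. Therefore in $\cT$
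$$
\cA\asymp y^{1/2}(\rho-R)^2+y^{-1/2}\rho'^2,\qquad T=\frac{2\pi}{\sqrt{6y}}(1+O(a_0)).
$$
Also $H\asymp R\asymp\rho\asymp|z|^2$. The orbits in $W^u\setminus\{0\}$ lie in the interior of $\cT$ for very negative $x$.

From $J^2=R^2(\Omega-R)-\Pi(R)/4$ we get
$$
j/\rho=k_*+\sqrt{\Omega/3+y}-\sqrt{\Omega/3}+O(\sqrt{a_0}\,y).
$$
Here $k_*=o(y)$, $\Omega=\frac32+o(1)$ and $y\le1$. So $y/3\le j/\rho\le y$ for small $a_0$. It follows that $\sqrt y\lesssim\Delta\le0.9\pi$, and hence $|\lambda-1|,|\lambda^2-1|\gtrsim\sqrt y$. By \eqref{H} we have $H'=(\eps+\kappa\rho)j+O(\kappa b|z|^3+\kappa b^2|z|^2)$. The error is at most $C\sqrt\kappa\,(\eps+\kappa|z|^2)|z|^2$, and $\sqrt\kappa\le\sqrt b=o(y)$. Thus
\begin{equation}\label{Hup}
H'\gtrsim y(\eps+\kappa|z|^2)|z|^2 .
\end{equation}

Using Lemma~\ref{lem:hom} we solve
\begin{align*}
X_0\cA_1&=-X_1\cA,& X_0\cA_2&=-X_1\cA_1-X_2\cA,\\
X_0\cA_3&=-X_3\cA,& X_0\cA_4&=\av{X_4\cA}-X_4\cA .
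\end{align*}
The function $\cA_1$ is $S$-even with weights $\pm1$. So the second right-hand side is $S$-odd with weights $0,\pm2$, and that equation is solvable. Like $\cA$, all $\cA_k$ vanish to fourth order at $z=0$. By the scaling above, the derivatives of any fixed order of $T$, $\cA$, $\lambda$ and $z\mapsto\phi_{sT(z)}(z)$, $0\le s\le1$, are bounded by a negative power of $y$. In view of the bounds for $|\lambda-1|$ and $|\lambda^2-1|$, the same holds for the $\cA_k$.

Let $\hat\cA=\cA+b\cA_1+b^2\cA_2+\eps\cA_3+\kappa\cA_4$. Using $\av{X_4\cA}\le0$, $b^2\le2\eps$ and $\eps,\kappa\le b$ we find
$$
|\hat\cA-\cA|\le Cy^{-C}b|z|^4,\qquad X\hat\cA\le Cy^{-C}b\,(\eps+\kappa|z|)|z|^4 ,
$$
with $C$ independent of $\alpha$. Moreover $\kappa|z|/(\eps+\kappa|z|^2)\le\min\{|z|^{-1},Cb^{-1/2}\}$. Dividing by \eqref{Hup} we obtain $d\hat\cA/dH\le Cb^{-C\alpha}\min\{b,\sqrt b\,H\}$. Integration from $H=0$ gives, for small $\alpha$,
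$$
\cA\le\min\{b^{0.98},b^{0.4}|z|^4\}.
$$
So the orbit can leave $\cT$ only through $y=b^\alpha$, and by \eqref{Hup} it must do so.
\end{proof}

\subsection{Approaching the sonic point}
The plane waves end at the fold $R=\rho_*$, where $k=k_*$. Let $J_*$ and $H_*$ be the values of $J$ and $H_0$ there. For a small scale $\mu\ge b^{1/6}$ we write $w=r\e^{\i\theta}$ and
$$
r=\sqrt{\rho_*}+\mu^2Y,\quad r'=\mu^3Z,\quad J=J_*-3\sqrt2\,\mu^4P,\quad H=H_*+\mu^6E,\quad\beta=b/\mu^6\le1 .
$$
Taylor expansion of $H=\frac12r'^2+(J-cr^2/2)^2/(2r^2)+r^2/2-G$ gives
\begin{equation}\label{E}
m:=\beta\sin\theta-E=-\tfrac12Z^2+2Y^3+6P(\delta_\mu-Y)+O(\mu^2),\qquad\delta_\mu=\beta^{1/3}\delta .
\end{equation}
The remainder is a smooth function of $(Y,P,\beta\sin\theta,\beta,\delta_\mu,\mu)$. For $\eps=\kappa=0$ equation \eqref{w} is Hamiltonian, with Hamiltonian $H$ and canonical pairs $(r,r')$ and $(\theta,J)$. Damping adds $O(\kappa b)$ to $r''$ and acts on $H$ and $J$ as in \eqref{H} and \eqref{J}. In particular $\theta'=\sqrt2\mu^2(\delta_\mu-Y+O(\mu^2))$.

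Fix $m_0\in(0,1)$ and let $m_0\le m\le50$. Where $\delta_\mu-Y$ is bounded below we solve \eqref{E} for $P=\cP(Y,Z;\beta\sin\theta,E)$. The function $\cP$ has a nondegenerate local minimum in $(Y,Z)$, which for $\mu=0$ is given by
\begin{equation}\label{centre}
Z=0,\qquad Y=-\sqrt P,\qquad m=6\delta_\mu P+4P^{3/2}.
\end{equation}
Near this minimum let $2\pi I$ be the area enclosed by the level curve of $\cP$ through $(Y,Z)$. Note that $\mu^5I$ does not depend on the choice of $\mu$.

\begin{lem}\label{lem:ad}
There are $I_0,C>0$, depending on $m_0$, such that the following holds for small $b$ and $b^{1/6}\le\mu\le2b^{\alpha/3}$. If a solution satisfies $m_0\le m\le50$ and $I\le I_0$ on $[x_0,x_1]$, then
$$
I(x_1)\le(1+C\mu^2)I(x_0)+Cb\mu^{-5}.
$$
\end{lem}

\begin{proof}
We use $\theta$ as independent variable. Put $\vartheta=(\eps+\kappa)/\mu^6\le\beta$ and $\chi=\rho(\eps+\kappa\rho)/(\eps+\kappa)=1+O(\mu^2)$. Then
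$$
\frac{d(Y,Z)}{d\theta}=\frac{3\sqrt2}\mu(\cP_Z,-\cP_Y)+O(\vartheta b),\qquad\frac{dE}{d\theta}=\vartheta\chi+O(\vartheta b).
$$
Since $E$ is bounded, the $\theta$-interval has length $O(1/\vartheta)$.

First freeze $E$ and omit the term $O(\vartheta b)$. There is an area-preserving map $(Y,Z)\mapsto\xi\in\C$ that turns $\cP$ into a function of $|\xi|^2=2I$, cf.~\cite{CV}. One takes Morse coordinates, replaces the area density by its angular mean using Moser's method along circles, and adjusts the radius. Each step is smooth in the parameters. The map depends on $\theta$ only through $\beta\sin\theta$. So in the time $\theta/\mu$ the new Hamiltonian has the form $K_0(|\xi|^2,\theta,E)+\mu\beta K_1(\xi,\theta,E)$, with frequency bounded away from zero.

Let $\partial_\psi$ be the angular derivative in the $\xi$-plane. A term $\mu^l\beta K_l$ is replaced by its angular mean through the time-one map of a Hamiltonian of size $\mu^l\beta$, found by inverting $\partial_\psi$. This creates only terms of size $\mu^{l+1}\beta$. After $n$ such steps we have area-preserving coordinates $\xi$ with $\hat I:=|\xi|^2/2=I+O(\mu\beta)$ and
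$$
\frac{d\xi}{d\theta}=\frac\i\mu\,\varpi(|\xi|^2,\theta,E)\,\xi+O(\mu^n),
$$
where $\varpi$ is real and bounded away from zero. The coordinate change and $\varpi$ have bounded derivatives, and those involving $\theta$ are $O(\beta)$.

Now let $E$ vary. The derivative of the coordinate change with respect to $E$ is a Hamiltonian vector field. Hence there is a smooth function $W$ with
$$
\frac{d\hat I}{d\theta}=\vartheta\chi\,\partial_\psi W+O(\mu^n+\vartheta b).
$$
The angular mean of $\chi\partial_\psi W$ equals that of $(\chi-1)\partial_\psi W$. It is smooth, radial and zero at $\xi=0$, so it is $O(\mu^2\hat I)$. Choose $\Psi$ with zero angular mean such that $\varpi\partial_\psi\Psi$ is the oscillating part of $\chi\partial_\psi W$. Since $\partial_\theta\Psi=O(\beta)$ and $\vartheta\le\beta$, we get
$$
\frac d{d\theta}(\hat I-\mu\vartheta\Psi)=\vartheta\,O(\mu^2\hat I+\mu\beta+b)+O(\mu^n).
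$$
We have $\vartheta\ge b^2/2$, so $\mu^n\le\vartheta b$ for a fixed large $n$. Also $b\le\mu\beta=b\mu^{-5}$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:in}
Let $m_0\in(0,1)$ be fixed, $\mu=b^{1/6}$ and $b$ small. Every orbit in $W^u\setminus\{0\}$ reaches $E=-20$, with $H'>0$ and $w\ne0$ up to that point. From there on it satisfies \eqref{centre} up to errors $o(1)$, for as long as $m\ge m_0$.
\end{prop}

\begin{proof}
Let $\mu_l^6=2^lb$, and choose $l_0=O(|\log b|)$ with $b^{\alpha/3}\le\mu_{l_0}\le2b^{\alpha/3}$. On plane waves $H_*-H_0\asymp y^3+k_*y^2$. So the orbit reaches $H=H_*-40\mu_{l_0}^6$ at a point with $y\asymp\mu_{l_0}^2$, where Lemma~\ref{lem:tube} still applies. There it lies within $b^{0.48}$ of a plane wave. For $\beta=0$ the plane waves are exactly the minima of $\cP$. Hence, on the scale $\mu=\mu_{l_0}$ and for small $\alpha$,
$$
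\mu^5I\le C\mu^5(b^{0.48}\mu^{-6})^2\le b^{0.9}.
$$
We apply Lemma~\ref{lem:ad} on the scales $\mu_l$, $l=l_0,\dots,0$, to the consecutive ranges $-40\le E\le-20$. Then we apply it once more with $l=0$, for as long as $m\ge m_0$. The product of the factors $1+C\mu_l^2$ is bounded, so $\mu^5I\le C(b^{0.9}+l_0b)$ throughout. Thus $I\le Cb^{0.9-5/6}=o(1)$. By continuity this also shows that the hypothesis $I\le I_0$ is never violated.
\end{proof}

\subsection{The system near the sonic point}
From now on $\mu=b^{1/6}$, so that $\beta=1$ and $\delta_\mu=\delta$. A dot denotes the derivative with respect to the slow time $s=\sqrt2\mu^2x$. We have $r''=6\mu^4(Y^2-P+O(\mu^2))$, and we absorb this smooth remainder into the definition of $P$. By \eqref{J} the equations then read
\begin{equation}\label{fs}
\begin{aligned}
\sqrt2\mu\,\dot Y&=Z,&\qquad\dot P&=\tfrac16(\cos\theta-\sigma)+O(\mu),\\
\sqrt2\mu\,\dot Z&=6(Y^2-P),&\dot\theta&=\delta-Y+O(\mu^2),
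\end{aligned}
\end{equation}
with smooth remainders on bounded sets. For frozen $P>0$ the fast $(Y,Z)$-system has a centre at $(-\sqrt P,0)$ and a loop homoclinic to the saddle $(\sqrt P,0)$. Put
$$
D=2(\sqrt P-Y)^2(2\sqrt P+Y)-\tfrac12Z^2,\qquad V(P)=6\delta P-4P^{3/2}.
$$
The function $V$ increases on $[0,\delta^2]$ to its maximum $2\delta^3$. For $P>0$, \eqref{E} and \eqref{fs} give
\begin{equation}\label{D}
m=D+V(P)+O(\mu^2),\qquad\dot D=6\dot P(\sqrt P-Y).
\end{equation}
For $P\le0$ we read $\sqrt P$ as $0$; the first identity then holds up to $O(|P|+\mu^2)$. A point is \emph{trapped} if it lies inside the loop, that is, if $P>0$, $Y<\sqrt P$ and $D>0$. By \eqref{D}, a trapped orbit remains trapped while $\dot P>0$.

\medskip

Let $P_0>0$ be a small constant, depending only on $\eta$, to be fixed below. Consider the manifold $M_0$ of saddles over $(\theta,P)\in[-\theta_*/2,\theta_*+1]\times[P_0/2,11]$. Let $\cN$ be a thin box $|p_\pm|<\nu_1$ around it, where $p_\pm=Z\pm(12\sqrt P)^{1/2}(Y-\sqrt P)$. Orbits enter $\cN$ through the faces $p_-=\pm\nu_1$ and leave through $p_+=\pm\nu_1$.

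Fenichel's theorems \cite{Fenichel,Jones} give the following for small $\mu$. There is a locally invariant manifold $M_\mu$ that is $O(\mu)$-close to $M_0$. The flow on it is $C^1$-close to
\begin{equation}\label{red}
\dot\theta=\delta-\sqrt P,\qquad\dot P=\tfrac16(\cos\theta-\sigma).
\end{equation}
Its stable manifold in $\cN$ is a locally invariant hypersurface $\{\Sigma=0\}$ with $\Sigma=p_++O(p_-^2+\mu)$. This hypersurface is fibred over $M_\mu$. An orbit in it approaches the orbit of its base point exponentially, as long as the latter stays in $M_\mu$. All these objects depend continuously on $\mu\ge0$ and on the parameters.

System \eqref{red} has the first integral $V(P)-\sin\theta+\sigma\theta$ and a hyperbolic saddle at $(\theta_*,\delta^2)$. The branch of its stable manifold with $\theta<\theta_*$ meets $\theta=0$ at the point $P^s<\delta^2$ with
\begin{equation}\label{Ps}
V(P^s)=2\delta^3-\delta_*^3 .
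\end{equation}
We take $P_0<P^s$. The saddle and this branch persist on $M_\mu$. The resulting equilibrium has $\arg u=\theta_*+o(1)$, so by Section~\ref{sec:resc} it corresponds to $a_+$.

In the section $\theta=0$ we define the open set
$$
\cO=\{\text{trapped points}\}\cup\{\text{interior points of }\cN\text{ with }\Sigma<0\}.
$$
For small $\nu_1$ we have
\begin{equation}\label{side}
\Sigma\le0\quad\text{at all trapped points of $\cN$ with $\theta=0$ and $0.9P_0\le P\le10.5$.}
\end{equation}
Indeed, the orbit of such a point remains trapped for a short fixed slow time. During this time $(\sqrt D)^{\displaystyle\cdot}\gtrsim1$ by \eqref{D}, so the orbit leaves the thin box $\cN$. It cannot leave through $p_+=\nu_1$, where $Y\ge\sqrt P$. Hence it leaves through $p_+=-\nu_1$, where $\Sigma<0$. Since $\Sigma$ does not change sign along the orbit, \eqref{side} follows.

\subsection{Repeated passages near the sonic point}
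We treat $\theta$ as a real variable and aim at the equilibrium near $\theta=\theta_*$. For small $\sigma$ an orbit may come close to the fold on many earlier turns, after Proposition~\ref{prop:in} has ceased to apply. We must prevent it from stalling near one of the copies $\theta_*+2\pi n$, $n<0$, of the equilibrium. This is done by counting zeros of $Y$.

Consider an orbit in $W^u\setminus\{0\}$ together with a continuous choice of $\theta$. Let $\Theta$ be the value of $\theta$ when the orbit first reaches $E=-20$, and assume $\Theta<0$. We call the orbit \emph{admissible} if from then on it stays in
$$
\cC=\{|Y|,|Z|,|P|\le10,\ Y\le\delta-\nu\}
$$
until it reaches $\theta=0$, and if it arrives there in $\overline\cO$. In $\cC$ we have $\nu/2\le\dot\theta\le13$, so admissible orbits are parametrized by $\theta\in[\Theta,0]$. Put $\theta_n^\pm=\pm\theta_*+2\pi n$. Up to errors $o(1)$, $P$ increases on $[\theta_n^-,\theta_n^+]$ and decreases on $[\theta_n^+,\theta_{n+1}^-]$.

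\begin{lem}\label{lem:adm}
There are $P_0,\gamma_0>0$ and $\ell\in(0,\theta_*/2]$, depending only on $\eta$, such that admissible orbits have the following properties for fixed $t\in(0,\ell]$ and small $b$. In (c)--(e) we assume $\theta_n^-\ge\Theta$ and write $S_n=[\theta_n^-+\theta_*/2,\theta_n^++2\ell]\cap[\Theta,0]$.
\begin{itemize}
\item[(a)] $P\ge-o(1)$, $D\ge-o(1)$ and $Y\le\sqrt P+o(1)$.
\item[(b)] $m(\theta)=\sin\theta-\sigma\theta+\mathrm{const}+o(1)$ on $[\Theta,0]$.
\item[(c)] $P\ge P_0$ on $S_n$. If $n<0$, then $D\le D(\theta_n^+)+o(1)$ on $S_n$.
\item[(d)] Suppose the orbit is trapped at a point of $S_n$ with $|\theta-\theta_n^+|\ge t$. Then it remains trapped when followed in $S_n$ towards $\theta_n^+$, up to distance $t/2$. If $n<0$, then $D(\theta_n^+)\ge\gamma_0t^4$.
\item[(e)] Suppose the orbit is nowhere trapped on a subinterval of $S_n$ of length $t$ whose distance from $\theta_n^+$ is at least $t$. Then $(Y,Z)=(\sqrt P,0)+o(1)$ at the endpoint of this subinterval nearer to $\theta_n^+$.
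\end{itemize}
\end{lem}

\begin{proof}
(a) Near $\theta=\Theta$ this follows from Proposition~\ref{prop:in}. Elsewhere, take a sequence of points on admissible orbits with $b\to0$ and pass to the limit in the fast time $s/\mu$. The limit solves the frozen fast system and is bounded backwards. So $P\ge0$, and the limit lies in the closed region bounded by the loop or on the unbounded branch of the unstable manifold. In the second case the endpoint $\theta=0$ must be reached within bounded fast time, and the endpoints converge to a point of that branch. This is impossible for endpoints in $\overline\cO$, because on that branch $Y>\sqrt P$, and $\Sigma>0$ within $\overline\cN$.

(b) By \eqref{H} we have $dE/d\theta=\sigma(1+o(1))$, and $E$ is bounded on $\cC$.

(c) On $[\theta_n^-,\theta_n^+]$ we have $dP/d\theta\ge(\cos\theta-\sigma)/78-o(1)$. With (a) this gives a positive lower bound for $P$ on the part of $S_n$ to the left of $\theta_n^+$. Where $\sqrt P\le\delta/2$, (a) gives $\dot\theta\ge\delta/3$ and hence $dP/d\theta\ge-C$. So a lower bound persists up to $\theta_n^++2\ell$ for a small $\ell$. The bound for $D$ follows from \eqref{D} and (a).

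(d) Assume first that the point lies to the left of $\theta_n^+$. Up to distance $t/2$ we have $\dot P\gtrsim t$. So the orbit remains trapped, and $(\sqrt D)^{\displaystyle\cdot}\gtrsim t$ because $D\lesssim(\sqrt P-Y)^2$. For $n<0$ this lasts for a slow time of at least $t/26$, and the claim follows from (c). To the right of $\theta_n^+$ we apply the same argument after the substitution $(s,Z)\mapsto(-s,-Z)$.

(e) Again it suffices to work to the left of $\theta_n^+$, where $\dot P\gtrsim t$. By (a) the orbit is $o(1)$-close to the loop. Suppose that at the endpoint it stays away from the saddle. Then $Z<0<Y$ holds at some time $s_1$ that precedes the endpoint by $O(\mu)$.

We claim that $Z\le0$ on the subinterval up to $s_1$. Otherwise let $s_0$ be the supremum of the earlier times with $Z>0$. At $s_0$ we have $Z=0$, $\dot Z\le0$ and $Y>0$, hence $0<Y\le\sqrt P$. The point is not trapped, so $Y=\sqrt P$. But then $\dot Z=0$ and $\sqrt2\mu\ddot Z=-6\dot P<0$, which contradicts the choice of $s_0$.

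So $Y$ is positive and nonincreasing up to $s_1$. Hence $Y^2-P$ decreases at a rate $\gtrsim t$ during a slow time $\gtrsim t$. This is impossible, since by \eqref{fs} the integral of $Y^2-P$ over any time interval is $O(\mu)$.
\end{proof}

For $n<0$ and $\theta_n^-\ge\Theta$ let $N_n$ be the number of zeros of $Y$ with $|\theta-\theta_n^+|\le\ell$. Fix $D_0=\min\{\gamma_0\ell^4/2,P_0^{3/2},1/2\}$.

\begin{lem}\label{lem:count}
There are $\gamma_1>0$ and $D_1\in(0,D_0)$, depending only on $\eta$, such that the following holds for admissible orbits and small $b$.
\begin{itemize}
\item[(a)] If $D(\theta_n^+)<2D_0$, then the zeros counted by $N_n$ are simple and satisfy $|\theta-\theta_n^+|<\ell$.
\item[(b)] If $D_0\le D(\theta_n^+)<2D_0$, then $\mu N_n\ge\gamma_1$.
\item[(c)] If $D(\theta_n^+)<D_1$, then $\mu N_n<\gamma_1$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $D(\theta_n^+)<\gamma_0t^4$. By Lemma~\ref{lem:adm}(d),(e) the orbit is close to the saddle for $t\le|\theta-\theta_n^+|\le\ell$, so $Y$ has no zero there. If $D(\theta_n^+)<2D_0$, this applies with $t=\ell$, and at each zero $\frac12Z^2=4P^{3/2}-D\ge P_0^{3/2}$. This proves (a).

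In case (b) we use $|\dot D|\le C$. On a slow time interval of fixed length around $\theta_n^+$ we have $D_0/2\le D\le3D_0$. The bounded frozen orbits with these values of $D$ and $P_0\le P\le10$ are periodic with bounded period, and they cross $Y=0$ transversally. So $\mu N_n\ge\gamma_1$ for some $\gamma_1>0$.

For (c), note that each zero in (a) is the centre of a time interval of length $\gtrsim\mu$ on which $Z\ne0$ and $Y\le\delta/2$. So $\theta$ advances by $\gtrsim\mu$ between consecutive zeros. If in addition $D(\theta_n^+)<\gamma_0t^4$, it follows that $\mu N_n\le Ct+\mu$. We fix $t$ so small that $Ct<\gamma_1/2$ and $D_1:=\gamma_0t^4<D_0$.
\end{proof}

We call an admissible orbit \emph{regular} if
\begin{equation}\label{reg}
D(\theta_n^+)>D_0\quad\text{or}\quad\mu N_n\ge\gamma_1\qquad\text{for every }n<0\text{ with }\theta_n^-\ge\Theta .
\end{equation}
\emph{Among admissible orbits, regularity is both an open and a closed condition.} Indeed, the condition for a given $n$ always holds where $D(\theta_n^+)>D_0$. Where $D(\theta_n^+)<2D_0$, Lemma~\ref{lem:count} shows that it is equivalent to $\mu N_n\ge\gamma_1$ and that $N_n$ is locally constant. An index $n$ with $\theta_n^-$ close to $\Theta$ causes no discontinuity, since then $m\ge12$ up to $\theta_n^+$, and Proposition~\ref{prop:in} gives $D(\theta_n^+)=8P^{3/2}+o(1)>1$.

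\begin{lem}\label{lem:int}
Let $\nu$ be small, and then $b$ small. A regular orbit stays in the interior of $\cC$. After the first point at which $m=\nu^2$, if there is one, it satisfies $\sqrt P<\delta-2\nu$.
\end{lem}

\begin{proof}
Let $\theta^\flat$ be that first point. Up to $\theta^\flat$, or throughout if it does not exist, Proposition~\ref{prop:in} with $m_0=\nu^2$ keeps the orbit in the interior of $\cC$. It also gives $P(\theta^\flat)\le C\nu^2$. Moreover $\theta^\flat\ge\Theta+18$, because $dE/d\theta\le1$. By Lemma~\ref{lem:adm}(a) it remains to prove the bound for $P$.

Suppose that $\sqrt P=\delta-2\nu$ at some $\hat\theta>\theta^\flat$, and let $\hat\theta\in[\theta_n^-,\theta_{n+1}^-]$. Then $\theta_n^->\Theta$. Since $P$ increases by at most $o(1)$ on $[\theta_n^+,\theta_{n+1}^-]$, we have $\theta^\flat\le\theta_n^+$. The function $\sin\theta-\sigma\theta$ attains its minimum over $(-\infty,\theta_n^+]$ at $\theta_n^-$. So Lemma~\ref{lem:adm}(b) gives $m(\theta_n^-)\le\nu^2+o(1)$. On $[\theta_n^-,\theta_{n+1}^-]$ the same function has a nondegenerate maximum at $\theta_n^+$, which exceeds its value at $\theta_n^-$ by $2\delta_*^3$. Hence
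$$
m(\hat\theta)\le2\delta_*^3+\nu^2-C^{-1}(\hat\theta-\theta_n^+)^2+o(1).
$$
On the other hand, \eqref{D} and \eqref{kstar} give $m(\hat\theta)\ge D(\hat\theta)+2\delta_*^3-C\nu^2$. As $D\ge-o(1)$, we conclude that $D(\hat\theta)\le C\nu^2$ and $|\hat\theta-\theta_n^+|\le C\nu$. In particular $n<0$.

Between $\hat\theta$ and $\theta_n^+$ we have $|\dot P|\le C\nu$ and $\dot\theta\ge\nu/2$, so $|dD/d\theta|\le C$. Thus $D(\theta_n^+)\le C\nu<D_1$ for small $\nu$. By Lemma~\ref{lem:count}(c) this contradicts \eqref{reg}.
\end{proof}

\subsection{The shooting argument}
The local unstable manifold is a graph over the $w$-plane and depends continuously on $\delta$. Fix a sufficiently small radius $r_2>0$. To each $(\varphi,\delta)$ in the strip $\R\times[\delta_*-\nu^2,\delta_*+\nu^2]$ we assign the orbit in $W^u$ through $w=r_2\e^{\i\varphi}$, with $\theta=\varphi$ at that point. By Proposition~\ref{prop:in}, $\Theta(\varphi,\delta)$ is continuous, and $\Theta(\varphi+2\pi,\delta)=\Theta(\varphi,\delta)+2\pi$. Define
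$$
B=\{\Theta>-1\}\cup\{\Theta<0\text{, the orbit is regular and ends in }\cO\}.
$$
This set is open in the strip, by Lemma~\ref{lem:int} and the openness of regularity. By Proposition~\ref{prop:in} all parameters with $-2\le\Theta<0$ belong to the second set. The set $B$ contains all large $\varphi$. It contains no very negative $\varphi$, because $E$ is bounded on $\cC$ and $dE/d\theta\ge\sigma/2$. Therefore $\partial B$ separates the two ends of a long rectangle in the strip. Consequently it contains a continuum that joins the sides $\delta=\delta_*\pm\nu^2$.

Consider a point of $\partial B$. Admissibility and regularity are closed conditions. So its orbit is regular and ends in $\overline\cO\setminus\cO$. In particular the endpoint is not trapped. By Lemma~\ref{lem:adm}(d) the orbit is nowhere trapped on $[-\theta_*/2,0]$, and by Lemma~\ref{lem:adm}(e) the endpoint is $o(1)$-close to $M_0$. Near the endpoint, \eqref{side} shows that $\overline\cO\subset\{\Sigma\le0\}$. Since the endpoint is not in $\cO$, we get $\Sigma=0$. Thus \emph{every orbit belonging to $\partial B$ ends in the stable manifold of $M_\mu$.}

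Next we locate the endpoint. It is not close to a centre. So Proposition~\ref{prop:in}, in which $m_0$ is arbitrary, yields $\min_{[\Theta,0]}m\le o(1)$. By Lemma~\ref{lem:adm}(b) this implies $m(-\theta_*)\le o(1)$. Lemma~\ref{lem:int} then gives $P<\delta^2$ on $[-\theta_*,0]$, so $m(-\theta_*)\ge-o(1)$ by \eqref{D} and Lemma~\ref{lem:adm}(a). Using Lemma~\ref{lem:adm}(b) once more we find $m(0)=\delta_*^3+o(1)$. Since $D(0)=o(1)$, this means
\begin{equation}\label{P0}
V(P(0))=\delta_*^3+o(1),\qquad P_0\le P(0)<\delta^2 .
\end{equation}

The base point in $M_\mu$ of the endpoint is $o(1)$-close to $(0,P(0))$, and it depends continuously on the point of $\partial B$. Compare \eqref{P0} with \eqref{Ps}. For $\delta=\delta_*+\nu^2$ the base point lies below the stable branch of the equilibrium in $M_\mu$. For $\delta=\delta_*-\nu^2$ it lies above. So it lies on this branch for some point of the continuum. The corresponding orbit tends to $0$ as $x\to-\infty$ and to the equilibrium belonging to $a_+$ as $x\to+\infty$. It is a switching wave with $|\delta-\delta_*|\le\nu^2$. Since $\nu$ is arbitrarily small and $b^{1/3}=(1+o(1))f^{1/3}\zeta^{-1/2}$, formula \eqref{speed} follows. \qed

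\end{document}
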